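\documentclass[secthm,seceqn,amsthm]{elsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{remark}
\newtheorem{remarkaftertheorem}{Remark}[thm]

\def\ri{{\rm i}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\let\NoHyper\relax
\begin{document}
\begin{frontmatter}
\title{A Short Proof of the Classification of Heun-to-Hypergeometric
Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A short proof is given of Maier's theorem, which determines when a rational
substitution for the independent variable reduces the Heun equation to the
hypergeometric equation.  Up to affine changes of variable, the substitution
is shown to be $1-G^2H$, where the polynomials $G,H$ satisfy
$G^2H\equiv1\pmod{x^m}$ and $\deg G+\deg H=m$, with $m=2$ or~$3$.  One of
$G,H$ must then be constant or linear, and the seven reductions can be
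written down by inspection of two binomial series.  No elimination, computer
algebra, or theory of branched covers is needed.  [See R.~S. Maier,
{\em Journal of Differential Equations\/} 213 (1) (2005), 171--203.]
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}
A second-order Fuchsian equation on the Riemann sphere with three singular
points is determined by its characteristic exponents, and is essentially the
hypergeometric equation.  Allowing a fourth singular point leads to the Heun
equation~\cite{Ronveaux95}.  The exponents must now be supplemented by two
parameters: the position~$d$ of the new point, and an accessory
parameter~$q$.  Since far more is known about hypergeometric functions than
about Heun functions, it is useful to recognize when a Heun equation is a
hypergeometric equation written in another independent variable.

Kuiken~\cite{Kuiken79} found the quadratic substitutions that have this
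effect.  The complete answer for rational substitutions is due to
Maier~\cite[Theorem~3.1]{Maier05}.  If the Heun equation has four singular
points and cannot be solved by a constant, there are seven types of
substitution, which are polynomials of degrees $2$ through~$6$.  His proof
first restricts the zeroes of the substitution, and then treats seven
branching patterns one at a time, with the help of {\sc Macsyma}.  The harder
patterns call for eliminating a variable, factoring a discriminant, and
discarding extraneous roots.  Vidunas and Filipuk~\cite{VF14,VF09} later
recovered the seven types within a list of $61$ transformations, in which the
dependent variable may change too.  They also enumerate branching patterns
and then compute the corresponding maps.  Their list is confined to
transformations with a free parameter, and cyclic and dihedral monodromy
require a separate study~\cite{Vidunas13}.

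In this paper we prove Maier's theorem in full, without solving for any
unknown coefficient or branch point.  Proposition~\ref{prop:criterion} gives
one criterion for a reduction, covering all seven types and both directions
of the theorem.  It leads to a congruence $G^2H\equiv1\pmod{x^m}$ between
polynomials whose degrees add up to $m\le3$, and Lemma~\ref{lem:congruence}
solves this congruence by truncating a binomial series.  The irrational
constants in the theorem, such as $\frac12+\ri\frac{11\sqrt{15}}{90}$, appear
only at the end, when two singular points are moved to $0$ and~$1$.

Several ingredients have been used before.  The `only if' half of
Proposition~\ref{prop:criterion} is a condensed form of the comparison of
coefficients in~\cite[Proposition~3.6]{Maier05}.  The `if' half recovers a
derivative from its known factors, a standard device in the computation of
Belyi maps~\cite[\S\,2.1]{vHV13}.  Congruences like ours characterize the
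Shabat polynomials of plane trees of diameter four.  They are studied by
Zapponi~\cite[\S\,4]{Zapponi01}, who solves the cases of two and three
branches by means of power sums; see also
Adrianov~\cite{Adrianov09} and Kochetkov~\cite{Kochetkov02}.  Closed formulas
for Shabat polynomials in terms of Jacobi polynomials, of which truncated
binomial series are special cases, can be found in~\cite{PZ15}.  What we add
is the observation that the whole classification, including the conditions on
exponents, follows from a single factorization and this one congruence.  No
result from the works just cited is assumed below.

\section{Preliminaries}
\subsection{The Equations}
We write the hypergeometric equation as
\begin{equation}
\label{eq:hyper}
\frac{\d^2y}{\d z^2}+\left(\frac{c_0}{z}+\frac{c_1}{z-1}\right)
\frac{\d y}{\d z}+\frac{ab}{z(z-1)}\,y=0,
\qquad c_0+c_1=a+b+1,
\tag{$\mathfrak{h}$}
\end{equation}
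so that $(a,b;c_0)$ are the usual Gauss parameters.  With primes denoting
derivatives with respect to~$t$, the Heun equation is
\begin{equation}
\label{eq:Heun}
u''+Wu'+Vu=0,\qquad
W=\frac\gamma t+\frac\delta{t-1}+\frac\epsilon{t-d},\qquad
V=\frac{\alpha\beta t-q}{t(t-1)(t-d)},
\tag{$\mathfrak{H}$}
\end{equation}
where $d\neq0,1$ and $\gamma+\delta+\epsilon=\alpha+\beta+1$.  All parameters
are complex.  A finite point is singular if it is a pole of $W$ or~$V$, and
the exponents at $t=0,1,d$ are $0$ and $1-\gamma$, $1-\delta$, $1-\epsilon$,
respectively.  The equation has {\em four singular points\/} if each of
$0,1,d,\infty$ is singular.  It is {\em nontrivial\/} if $V$ is not
identically zero, i.e., if $\alpha\beta\neq0$ or $q\neq0$.

When $\alpha\beta\neq0$, put $p=q/\alpha\beta$.  Let $Q$ be the monic
polynomial with simple zeroes at those of $0,1,d$ that differ from~$p$, and
with no other zeroes.  Let $m=\deg Q$.  Thus $m=2$ if $p\in\{0,1,d\}$, and
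$m=3$ otherwise.  In either case, $V$ in lowest terms is
\begin{equation}
\label{eq:V}
V=\alpha\beta\,(t-p)^{m-2}/Q.
\end{equation}

\subsection{Rational Substitutions}
Let $R$ be a nonconstant rational function, and write $S=1-R$ throughout.
The substitution $z=R(t)$ {\em reduces\/} (\ref{eq:Heun}) to~(\ref{eq:hyper})
if $u=y(R(t))$ solves~(\ref{eq:Heun}) for every local solution $y$
of~(\ref{eq:hyper}).  A monic linear equation is determined by its solutions,
so by the chain rule this is equivalent to
\begin{equation}
\label{eq:pullback}
W=c_0\,\frac{R'}{R}+c_1\,\frac{S'}{S}-\frac{R''}{R'},
\qquad
V=ab\,\frac{R'}{R}\,\frac{S'}{S}.
\end{equation}
These identities are unchanged if $R,c_0$ are interchanged with $S,c_1$.

Suppose that (\ref{eq:pullback}) holds with $ab\neq0$, and that $R-R(t_0)$
has a zero of order~$k$ at a point $t_0\in\mathbb{C}$ where $R$ is finite.
Then $R'=-S'$ vanishes there to order $k-1$.  So the order of~$V$ and the
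residue of~$W$ at~$t_0$ are as follows.
\begin{equation}
\label{eq:local}
\begin{array}{l|c|c}
 & \ \ord V\ & \res W\\ \hline
R(t_0)=0 & k-2 & \ 1-k(1-c_0)\\
S(t_0)=0 & k-2 & \ 1-k(1-c_1)\\
R(t_0)\neq0,1\ & 2k-2 & 1-k
\end{array}
\end{equation}

\subsection{Affine Normalization}
The triangle $\triangle01d$, which may be degenerate, is {\em similar\/}
to~$\triangle01D$ if some affine map $s=A(t)$ of~$\mathbb{C}$ carries the set
$\{0,1,d\}$ onto $\{0,1,D\}$.  Given~$A$, we write
$\gamma_A,\delta_A,\epsilon_A$ for the residues of~$W$ at the points where
$s=0,1,D$, respectively.  They are a permutation of $\gamma,\delta,\epsilon$,
and are just $\gamma,\delta,\epsilon$ when $A$ is the identity.

\section{The Seven Polynomial Reductions}
\label{sec:main}
The following is Theorem~3.1 of~\cite{Maier05}, with its subcases labelled as
they are there.

\begin{thm}[Maier]
\label{thm:main}
Let the Heun equation~{\rm(\ref{eq:Heun})} be nontrivial, with four singular
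points.  A rational substitution $z=R(t)$ reduces it to a hypergeometric
equation if and only if $\alpha\beta\neq0$ and, for one of the subcases
below, there is an affine map $s=A(t)$ such that $A$ carries $\{0,1,d\}$ onto
$\{0,1,D\}$ and $q/\alpha\beta$ to~$p_0$, the stated conditions on
$\gamma_A,\delta_A,\epsilon_A$ hold, and either $R$ or~$S$ equals $R_0(s)$.
In particular, $R$ must be a polynomial.

In case~{\rm1}, the points $0,1,d$ are collinear and $q/\alpha\beta$ is one
of them.
\begin{enumerate}
\item[{\rm(1a)}] $D=2$, $p_0=1$; \ $\gamma_A=\epsilon_A$; \ $R_0=s(2-s)$.
\item[{\rm(1b)}] $D=4$, $p_0=1$; \ $\gamma_A=\frac12$,
$1-\delta_A=2(1-\epsilon_A)$; \ $R_0=(s-1)^2(1-s/4)$.
\item[{\rm(1c)}] $D=2$, $p_0=1$; \
$1-\delta_A=2(1-\gamma_A)=2(1-\epsilon_A)$; \ $R_0=4[s(2-s)-\frac12]^2$.
\end{enumerate}

In case~{\rm2}, the points $0,1,d$ form an isosceles triangle and
$q/\alpha\beta$ is none of them.
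\begin{enumerate}
\item[{\rm(2a)}] $D=\frac12+\ri\frac{\sqrt3}2$,
$p_0=\frac12+\ri\frac{\sqrt3}6$; \ $\gamma_A=\delta_A=\epsilon_A$; \
$R_0=(1-s/p_0)^3$.
\item[{\rm(2b)}] $D=\frac12+\ri\frac{5\sqrt2}4$,
$p_0=\frac12+\ri\frac{\sqrt2}4$; \ $\gamma_A=\delta_A=\frac12$,
$\epsilon_A=\frac23$; \\ $R_0=(1-s/D)(1-s/p_0)^3$.
\item[{\rm(2c)}] $D=\frac12+\ri\frac{11\sqrt{15}}{90}$,
$p_0=\frac12+\ri\frac{\sqrt{15}}{18}$; \ $\gamma_A=\delta_A=\frac23$,
$\epsilon_A=\frac12$; \\
$R_0=-\ri\frac{2025\sqrt{15}}{64}\,s(s-1)(s-p_0)^3$.
\item[{\rm(2d)}] $D=\frac12+\ri\frac{\sqrt3}2$,
$p_0=\frac12+\ri\frac{\sqrt3}6$; \ $\gamma_A=\delta_A=\epsilon_A=\frac23$; \\
$R_0=4[(1-s/p_0)^3-\frac12]^2$.
\end{enumerate}
\end{thm}

\begin{remarkaftertheorem}
In~\cite{Maier05} each subcase is worded for $d=D$ and $s=t$, and is
transported to the other values of~$d$ by an affine map.  The two
formulations agree.  Indeed, a nonidentity affine map that permutes $0,1,D$
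is a rotation of order $2$ or~$3$.  One exists only in the harmonic subcases
1a,~1c and the equianharmonic subcases 2a,~2d, where it preserves $p_0$,
$R_0$ and the conditions on exponents.  The images of $0,1,d,q/\alpha\beta$
under the substitution, and their multiplicities, are also recorded
in~\cite{Maier05}.  They can be read from the tables (\ref{eq:solutions})
and~(\ref{eq:positions}) below.
\end{remarkaftertheorem}

The proof rests on a criterion that makes no distinction between subcases.

\begin{prop}
\label{prop:criterion}
Let {\rm(\ref{eq:Heun})} be nontrivial, with four singular points.  A
rational substitution $z=R(t)$ reduces it to a hypergeometric equation if and
only if $\alpha\beta\neq0$ and, after interchanging $R$ and~$S$ if necessary,
the following hold.
\begin{enumerate}
\item[{\rm(i)}] $R=(t-p)^mF$ and $S=G^2H$, where $F,G,H$ are polynomials,
$FH$ is a nonzero constant multiple of~$Q$, and $\deg G+\deg H=m$.
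\item[{\rm(ii)}] There are constants $c_0,c_1$, with $c_1=\frac12$ unless $G$
is constant, such that the residue of~$W$ is $c_0$ at each zero of~$F$, $c_1$
at each zero of~$H$, and $1-m(1-c_0)$ at~$p$.
\end{enumerate}
\end{prop}

\begin{pf}
Suppose that (\ref{eq:pullback}) holds.  Nontriviality gives $ab\neq0$.  A
finite pole of~$R$ would be a double pole of~$V$, which has none.  So $R$ is
a polynomial, say of degree~$n$, and letting $t\to\infty$ in $t^2V$ gives
$\alpha\beta=n^2ab\neq0$.  By~(\ref{eq:V}), $V$ has no pole at~$p$.  Since
$p$ is a singular point exactly when $m=2$, it follows that
\begin{equation}
\label{eq:star}
\res_pW\neq0\quad\Longleftrightarrow\quad m=2.
\end{equation}

We now compare (\ref{eq:V}) with~(\ref{eq:local}).  At~$p$, the order of~$V$
is $m-2$.  If $R(p)\neq0,1$, then $2k-2=m-2$, so that $m=2$, $k=1$ and
$\res_pW=0$, contrary to~(\ref{eq:star}).  So we may assume that $p$ is a
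zero of~$R$, and its order is then~$m$.  At each zero of~$Q$ the order of~$V$
is~$-1$, so each is a simple zero of $R$ or of~$S$.  Any remaining zero of
$R$ or~$S$ lies outside $\{0,1,d,p\}$, where $\ord V=\res W=0$.  It is
therefore a double zero, and it forces $c_0=\frac12$ or $c_1=\frac12$,
respectively.  But $c_0=\frac12$ would give $\res_pW=1-m/2$, which
contradicts~(\ref{eq:star}) for both values of~$m$.  Hence all remaining
zeroes belong to~$S$.  This proves the factorizations in~(i), and (ii) is
read from~(\ref{eq:local}).  Lastly, $\deg R=\deg S$ says that
$m+\deg F=2\deg G+\deg H$.  Since $\deg F=m-\deg H$, we get
$\deg G+\deg H=m$.

Conversely, assume $\alpha\beta\neq0$, (i) and~(ii).  Then
$n=\deg R=\deg S=m+\deg G$.  The derivative $R'=-S'$ is divisible by
$(t-p)^{m-1}$ and by~$G$, which are coprime because $S(p)=1$.  Their product
has degree $n-1$, so $R'$ is a constant multiple of $(t-p)^{m-1}G$.  Hence
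\[
c_0\frac{R'}{R}+c_1\frac{S'}{S}-\frac{R''}{R'}
=\frac{1-m(1-c_0)}{t-p}+c_0\frac{F'}{F}+c_1\frac{H'}{H}
+(2c_1-1)\frac{G'}{G}.
\]
By~(ii) the last term vanishes, and the others make up the partial fraction
expansion of~$W$.  This is the first identity in~(\ref{eq:pullback}).  Its
behavior at infinity gives $\alpha+\beta+1=n(c_0+c_1)-(n-1)$.  So
$a=\alpha/n$ and $b=\beta/n$ satisfy $c_0+c_1=a+b+1$, and define an
equation~(\ref{eq:hyper}).  Moreover, $R'S'/(RS)$ is a constant multiple of
$(t-p)^{m-2}/Q$, and letting $t\to\infty$ shows that the constant is~$n^2$.
As $n^2ab=\alpha\beta$, the second identity holds as well. \qed
\end{pf}

Condition~(i) says in particular that $G^2H\equiv1$ modulo $(t-p)^m$.  This
already determines~$R$, up to a choice of scale and of $\deg G$.

\begin{lem}
\label{lem:congruence}
Let $m=2$ or~$3$.  Up to a rescaling of~$x$, the pairs of polynomials
$G(x),H(x)$ that satisfy
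\[
G(0)=H(0)=1,\qquad \deg G+\deg H=m,\qquad G^2H\equiv1\pmod{x^m}
\]
are the following.
\begin{equation}
\label{eq:solutions}
\begin{array}{l|c|l|l|l}
 &\ m\ &\ G &\ H &\ 1-G^2H=x^mF\\ \hline
{\rm(1a)}\ &2&\ 1&\ 1-x^2&\ x^2\\
{\rm(1b)}&2&\ 1-x&\ 1+2x&\ x^2(3-2x)\\
{\rm(1c)}&2&\ 1-2x^2&\ 1&\ 4x^2(1-x^2)\\
{\rm(2a)}&3&\ 1&\ 1-x^3&\ x^3\\
{\rm(2b)}&3&\ 1-x&\ 1+2x+3x^2\ &\ x^3(4-3x)\\
{\rm(2c)}&3&\ 1+2x+6x^2\ &\ 1-4x&\ 4x^3(10+15x+36x^2)\\
{\rm(2d)}&3&\ 1-2x^3&\ 1&\ 4x^3(1-x^3)
\end{array}
\end{equation}
\end{lem}

\begin{pf}
In terms of power series with constant term~$1$, the congruence is equivalent
to $H\equiv G^{-2}$, and also to $G\equiv H^{-1/2}$.  If one of $G,H$
equals~$1$, the other is congruent to~$1$ and has degree~$m$.  So it is
$1-\lambda x^m$ with $\lambda\neq0$, and rescaling gives 1a, 1c, 2a or~2d.
Otherwise both have degree less than~$m$, and one is linear because $m\le3$.
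If $G$ is linear, rescale it to $1-x$.  Then $H$ is the truncation of
$(1-x)^{-2}=1+2x+3x^2+\cdots$, which gives 1b or~2b.  If not, then $m=3$ and
$H$ may be rescaled to $1-4x$.  Then $G$ is the truncation of
$(1-4x)^{-1/2}=1+2x+6x^2+\cdots$, which gives~2c.  The last column is
obtained by multiplying out. \qed
\end{pf}

It remains only to move the singular points to their standard positions.

\begin{pf*}{Proof (of Theorem~\ref{thm:main})}
We translate conditions (i) and~(ii) of Proposition~\ref{prop:criterion}.
In~(i) we have $S(p)=1$, so we may normalize $G(p)=H(p)=1$.  By
Lemma~\ref{lem:congruence}, (i)~is therefore equivalent to the following: in
some coordinate $x=\lambda(t-p)$, the polynomial~$R$ is an entry $x^mF$
of~(\ref{eq:solutions}), and the zeroes of the corresponding $FH$ are simple
and are the points of $\{0,1,d\}$ other than~$p$.  The next table gives an
affine function~$s$ of~$x$ for each row, and the values of~$s$ at these
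zeroes.  Here $D$ and~$p_0$ are as in the theorem.
\begin{equation}
\label{eq:positions}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|c|l}
 &\ s&\ F=0\ &\ H=0\ &\ (\gamma_A,\delta_A,\epsilon_A)\\ \hline
{\rm(1a)}\ &\ 1+x&\text{none}&0,2&\ (c_1,\,2c_0-1,\,c_1)\\
{\rm(1b)}&\ 1+2x&4&0&\ (\frac12,\,2c_0-1,\,c_0)\\
{\rm(1c)}&\ 1+x&0,2&\text{none}&\ (c_0,\,2c_0-1,\,c_0)\\
{\rm(2a)}&\ p_0(1-x)&\text{none}&0,1,D&\ (c_1,\,c_1,\,c_1)\\
{\rm(2b)}&\ \frac12+\ri\frac{\sqrt2}4(1+3x)&D&0,1&
   \ (\frac12,\,\frac12,\,\frac23)\\
{\rm(2c)}&\ \frac12+\ri\frac{\sqrt{15}}{90}(5+24x)\ &0,1&D&
   \ (\frac23,\,\frac23,\,\frac12)\\
{\rm(2d)}&\ p_0(1-x)&0,1,D&\text{none}&\ (\frac23,\,\frac23,\,\frac23)
\end{array}
\end{equation}
The positions are found by substitution.  In 2a and~2d the zeroes are the
cube roots of unity, and $p_0=e^{\ri\pi/6}/\sqrt3$.  In 2b and~2c the
quadratic factors vanish where $1+3x=\pm\ri\sqrt2$ and
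$5+24x=\pm3\ri\sqrt{15}$, respectively.  In every row, $x=0$ corresponds to
$s=p_0$, and the $m$ zeroes of $FH$ correspond to the points of $\{0,1,D\}$
other than~$p_0$.

Expressed in terms of~$s$, the polynomial $x^mF$ is visibly $R_0$ in 1b
and~2a, and $1-R_0$ in 1a, 1c and~2d.  In 2b and~2c it has the same zeroes
as~$R_0$, with the same multiplicities.  It equals~$R_0$ in 2b because both
take the value~$1$ at $s=0$, and in 2c because its leading coefficient is
$144(-\ri\sqrt{15}/4)^5=-\ri\frac{2025\sqrt{15}}{64}$.  So, up to the
interchange of $R$ and~$S$, condition~(i) holds exactly when, for some
subcase, there is an affine map $s=A(t)$ that carries $\{0,1,d\}$ onto
$\{0,1,D\}$ and $p$ to~$p_0$, with $R$ or~$S$ equal to $R_0(s)$.

Now consider~(ii).  At the point~$p$ it reads $\delta_A=2c_0-1$ when $m=2$,
and $c_0=\frac23$ when $m=3$.  It requires $c_1=\frac12$ except in 1a and~2a.
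It also assigns the residue~$c_0$ to the zeroes of~$F$, and $c_1$ to those
of~$H$.  So (ii) holds exactly when $(\gamma_A,\delta_A,\epsilon_A)$ has the
form shown in the last column of~(\ref{eq:positions}), for some $c_0,c_1$.
These are the conditions stated in the theorem. \qed
\end{pf*}

The proof also explains why there are seven subcases: there is one for each
pair $(m,\deg G)$ with $m\in\{2,3\}$ and $0\le\deg G\le m$.  The degree of
the substitution is $n=m+\deg G$.  The Gauss parameters of the resulting
hypergeometric equation are $(\alpha/n,\beta/n;c_0)$ if $z=x^mF$, and
$(\alpha/n,\beta/n;c_1)$ if $z=G^2H$.

\end{document}
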